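# Imaginary tensor spaces are permutation modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaginary modules over Khovanov–Lauda–Rouquier algebras of untwisted affine type correspond to modules over classical Schur algebras. We prove that every word space of an imaginary module is naturally a direct sum of weight spaces, with multiplicities independent of the module and of the field. Thus imaginary tensor space is, up to sign, a sum of Young permutation modules, and this identifies the imaginary Schur algebra up to isomorphism. In symmetric types the results are graded. A special family of words in type A gives the Shareshian–Wachs $e$-positivity theorem, so we obtain an extension of that theorem to all these types. The proof shows that imaginary monomial symmetric functions are cluster theta functions.

# 1. Introduction

## 1.1. Imaginary modules and their characters

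Let $\mathtt C=(\mathtt c_{jj'})_{j,j'\in I}$ be a Cartan matrix of untwisted affine type, with $I=\{0,\dots,l\}$ and null root $\delta$. Let $R_\alpha$ be the KLR algebras over a field $F$, with the conventions of Kleshchev and Muth [KM]. Fix a balanced convex preorder and a color $i\neq0$, and let $L_\delta=L_{\delta,i}$ be the minuscule imaginary module.

The *imaginary tensor space* is $M_n=L_\delta^{\circ n}$. The *imaginary Schur algebra* $\mathscr S_n$ is the image of $R_{n\delta}$ in $\operatorname{End}_F(M_n)$. For $h\ge n$, [KM] constructs an equivalence
$$\beta:S_{h,n}\text{-mod}\to\mathscr S_n\text{-mod},$$
where $S_{h,n}$ is the classical Schur algebra. We write $L(\lambda)$, $\Delta(\lambda)$ and $Z^\mu$ for the images of the irreducible modules, the Weyl modules and the tensor products of divided powers.

The *formal character* of a module $V$ is $\operatorname{ch}_qV=\sum_{\mathbf j}(\dim_qV_{\mathbf j})\,\mathbf j$, where $V_{\mathbf j}=1_{\mathbf j}V$. For the special *Gelfand–Graev words* $\mathbf g^\mu$, the dimension of $\beta(W)_{\mathbf g^\mu}$ is a fixed multiple of that of the weight space $W_\mu$ [KM, Theorem 9]. The other word spaces are reached in [KM] through an alternating Jacobi–Trudi formula. Our aim is to describe them all without signs.

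The Kostka matrix is unitriangular, so there are unique $c_{\mu,\mathbf j}\in\mathbb Z[q,q^{-1}]$ with
$$\dim_q\Delta(\lambda)_{\mathbf j}=\sum_{\mu\vdash n}K_{\lambda,\mu}\,c_{\mu,\mathbf j}\qquad(\lambda\vdash n).$$
They are bar-invariant and independent of $F$. Since Weyl modules span the Grothendieck group,
$$\dim_q\beta(W)_{\mathbf j}=\sum_{\mu\vdash n}c_{\mu,\mathbf j}\dim W_\mu\qquad(W\in S_{h,n}\text{-mod}).\tag{1.1}$$

## 1.2. Positivity

**Theorem 1. (Imaginary Positivity)** *For every word $\mathbf j$ of weight $n\delta$ and every $\mu\vdash n$, we have $c_{\mu,\mathbf j}(1)\ge0$. If $\mathtt C$ is symmetric, then $c_{\mu,\mathbf j}\in\mathbb Z_{\ge0}[q,q^{-1}]$.*

The Morita equivalence alone does not give this. It shows that $\mathscr S_n1_{\mathbf j}$ is a sum of *summands* of the $Z^\mu$, which in characteristic zero is true of every module.

In the next theorem, multiplicities and isomorphisms are graded if $\mathtt C$ is symmetric. Otherwise we forget gradings and put $q=1$. We write $\operatorname{Per}^\mu$ for the Young permutation module.

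**Theorem 2. (Word Spaces and Weight Spaces)** *Over any field:*

1. *$\mathscr S_n1_{\mathbf j}\cong\bigoplus_{\mu\vdash n}(Z^\mu)^{\oplus c_{\mu,\mathbf j}}$. Hence $\beta(W)_{\mathbf j}\cong\bigoplus_\mu W_\mu^{\oplus c_{\mu,\mathbf j}}$, naturally in $W$.*
2. *As an $\mathfrak S_n$-module, $1_{\mathbf j}M_n\otimes\operatorname{sgn}\cong\bigoplus_\mu(\operatorname{Per}^\mu)^{\oplus c_{\mu,\mathbf j}}$.*
3. *$\mathscr S_n\cong\operatorname{End}_{F\mathfrak S_n}\big(\bigoplus_{\mathbf j,\mu}(\operatorname{Per}^\mu)^{\oplus c_{\mu,\mathbf j}}\big)$.*

One application is an analogue of the theorem of Suprunenko and Premet on weights of restricted modules.

**Corollary.** *If $\operatorname{char}F=p>0$ and $\lambda$ is $p$-restricted, then $L(\lambda)$ and $\Delta(\lambda)$ have the same set of words.*

Theorems 1 and 2 and the Corollary are proved in Section 5.3. In non-symmetric types we do not prove the graded form of Theorem 1.

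## 1.3. Theta functions

Let $\chi$ be the linear map on symmetric functions given by $\chi(s_\lambda)=\operatorname{ch}_q\Delta(\lambda)$. Then $\chi(m_\mu)=\sum_{\mathbf j}c_{\mu,\mathbf j}\,\mathbf j$, where $m_\mu$ is the monomial symmetric function. The Feigin map $\Psi$ sends characters to a quantum torus with a cluster structure; again $q=1$ in non-symmetric types.

**Theorem 3. (Imaginary Theta Functions)** *For every $\mu\vdash n$, the element $\Psi\chi(m_\mu)$ is a theta function.*

Theorem 3 is Theorem 5.4. It implies Theorem 1 by the positivity theorems of Gross, Hacking, Keel and Kontsevich [GHKK] and of Davison and Mandel [DM]. Its rank one prototype is the appearance of Chebyshev polynomials among theta functions, see [MQ, RS]. Our proof needs no description of the scattering diagram. It uses two general lemmas on induction products instead.

## 1.4. Example: type $\mathtt A_l^{(1)}$

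Let $l\ge2$ and $i=l$. The module $\Delta(1^k)$ is the homogeneous module containing the word $(01\cdots l)^k$, see [KM, KR]. Its words, each of multiplicity one, are those which restrict to $(jj')^k$ on every edge $j<j'$ of the Dynkin diagram.

Take generic real numbers $u_1<\dots<u_n$, and let $G$ be the intersection graph of the intervals $[u_a,u_a+1]$. Choose $l$ with $1/l<u_{a+1}-u_a$ for all $a$. For each $a$ and $j$, put a letter $j$ at the point $u_a+j/l$. Reading from left to right gives a word $\mathbf j$. By the Cauchy identity, $\sum_\mu c_{\mu,\mathbf j}e_\mu(x)$ is the coefficient of $\mathbf j$ in
$$\sum_{\nu_1,\nu_2,\dots}\operatorname{ch}_q\big(\Delta(1^{\nu_1})\circ\Delta(1^{\nu_2})\circ\cdots\big)\,x_1^{\nu_1}x_2^{\nu_2}\cdots.$$

In a shuffle producing $\mathbf j$, the edges $j<j+1$ force all letters of the $a$th interval to come from one factor $\kappa(a)$. The edge $0<l$ says that $\kappa$ is a proper coloring of $G$. An edge $a<b$ of $G$ contributes degree $1$ if $\kappa(a)<\kappa(b)$, and $-1$ otherwise. So
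$$\sum_\mu c_{\mu,\mathbf j}\,e_\mu(x)=q^{-|E(G)|}X_G(x;q^2),$$
where $X_G$ is the chromatic quasisymmetric function of [SW].

For these words, Theorem 1 is the $e$-positivity conjectured by Shareshian and Wachs. That result is not new. Hikita [Hi] proved the case $q=1$, the Stanley–Stembridge conjecture, and the graded case is proved in [OAI]. As far as we know, the idea of deducing such statements from positivity of wall-crossing originates in [OAI]. See [Py] for related work in type A on cylindrical networks and monomial immanants. What we add is the theorem for all words and colors in all untwisted types. We do not address Haiman's stronger conjecture on Kazhdan–Lusztig elements [Ha].

## 1.5. Structure of the paper

Chapter 2 collects the results we quote. Chapter 3 relates polynomial theta functions to formal characters. Chapter 4 proves the two lemmas on induction products. Chapter 5 contains the proofs of the main theorems.

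# 2. Preliminaries

Until Section 5.3 we take $F=\mathbb C$. If $\mathtt C$ is symmetric, put $\Bbbk=\mathbb Z[q^{\pm1/2}]$. Otherwise put $\Bbbk=\mathbb Z$ and evaluate characters at $q=1$. Let $\Bbbk_+\subset\Bbbk$ consist of the elements with non-negative coefficients, and let $\mathbb K$ be the fraction field of $\Bbbk$. Irreducible modules are graded so as to be self-dual.

## 2.1. Characters

Let $\mathcal A_\alpha$ be the $\mathbb K$-span of the characters of finite dimensional $R_\alpha$-modules. Induction corresponds to the quantum shuffle product. By [KL] and [Le, Theorem 5], $\mathcal A_\alpha$ consists of all $x=\sum x_{\mathbf j}\mathbf j$ of weight $\alpha$ which satisfy the Serre relations
$$\sum_{a+b=1-\mathtt c_{jj'}}(-1)^a\,\frac{x_{\mathbf u\,j^aj'j^b\,\mathbf u'}}{[a]_j^!\,[b]_j^!}=0\qquad(j\ne j',\ \ \mathbf u,\mathbf u'\text{ words}).\tag{2.1}$$
For generic $q$ it is spanned by shuffle products of letters. At $q=1$ it is the dual of $U(\mathfrak n)_\alpha$, and the shuffle product is dual to the coproduct.

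## 2.2. Imaginary modules

Put $\Lambda_k=L(1^k)$. We use the following facts.

**(I1)** The map $\chi$ is a ring homomorphism. Induction products of the modules $L(\lambda)=\Delta(\lambda)$ are semisimple, and decompose without degree shifts as products of Schur functions do [KM, Theorem 5].

**(I2)** The coefficient of $\mathbf g^\mu$ in $\chi(m_\lambda)$ is $\delta_{\lambda,\mu}c(\mu)$. Here $c(\mu)$ is the product of the quantum factorials of the lengths of the constant runs of $\mathbf g^\mu$. The word $\mathbf g^{(2)}$ ends in $ii$ [KM, Theorem 9].

**(I3)** The irreducible $R_\delta$-modules all of whose words begin with $0$ are the $L_{\delta,j}$, $j\ne0$. Every word of $L_{\delta,j}$ ends in $j$ but not in $jj$. Removing the last letter gives the cuspidal module $L_{\delta-\alpha_j}$, and $L_{\delta-\alpha_j}^{\circ2}$ is irreducible [K, Section 5 and Main Theorem].

**(I4)** The irreducible $R_{n\delta}$-modules $L(\pi)$ are labeled by root partitions. Each $\pi$ has an underlying tuple $|\pi|$ of multiples of roots, and these tuples are partially ordered. By [K, Main Theorem] and [KM, Theorem 2]:

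- $\operatorname{Res}_{|\sigma|}L(\pi)\neq0$ only if $|\sigma|\le|\pi|$.
- For fixed $|\pi|$, the modules $\operatorname{Res}_{|\pi|}L(\pi)$ are irreducible and distinct.
- The $L(\pi)$ with $|\pi|=(n\delta)$ are the products $L_1(\lambda^{(1)})\circ\dots\circ L_l(\lambda^{(l)})$ over all colors. They are killed by $\operatorname{Res}_{|\sigma|}$ for $|\sigma|\ne(n\delta)$.

**(I5)** There is a graded $R_\delta[z]$-module $L_\delta^z$, with $\deg z=2$, which is free of finite rank over $\mathbb C[z]$. Its fiber at $z=0$ is $L_\delta$, and every $y_r$ is invertible on its fiber at $z=1$. For symmetric $\mathtt C$, replace $y_r$ by $y_r+z$. For the other types, use the modules in the last chapter of [KM], on which the eigenvalues of each $y_r$ are non-zero multiples of powers of $z$.

## 2.3. The Feigin map

Fix $n\ge1$, put $H=n\operatorname{ht}(\delta)$, and let
$$\mathbf w=w_1\cdots w_N=(1,2,\dots,l,0)^H.$$
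For $a\in\mathbb Z_{\ge0}^N$, put $\mathbf w^a=w_1^{a_1}\cdots w_N^{a_N}$ and $[a]^!=\prod_k[a_k]_{w_k}^!$. Every word of length at most $H$ has this form. On $X=\mathbb Z^N$, with standard basis $(\epsilon_k)$, define
$$\langle a,b\rangle=\sum_{k<c}(\alpha_{w_k},\alpha_{w_c})(a_kb_c-b_ka_c).$$
Let $\mathcal T$ be the $\mathbb K$-algebra with basis $(t^a)_{a\in X}$ and product $t^at^b=q^{\langle a,b\rangle/2}t^{a+b}$. We write $[t^a]g$ for a coefficient, and call $a$ an *exponent* of $g$ if it is non-zero. The *Feigin map* (cf. [BR]) is
$$\Psi(x)=\sum_a\frac{x_{\mathbf w^a}}{[a]^!}\,t^a.$$
It is injective in heights at most $H$. We abbreviate $\Psi(\operatorname{ch}_qV)$ to $\Psi(V)$.

Let $x,y$ have weights $\alpha,\alpha'$. Consider the shuffles producing $\mathbf w^{a+b}$ in which $a_k$ letters of the $k$th block come from $x$. For any $\mathtt C$ and generic $q$, they contribute
$$q^{(\langle a,b\rangle-(\alpha,\alpha'))/2}\,\frac{[a+b]^!}{[a]^!\,[b]^!}\,x_{\mathbf w^a}\,y_{\mathbf w^b}\tag{2.2}$$
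to $(x\circ y)_{\mathbf w^{a+b}}$. Hence $\Psi(x\circ y)=q^{-(\alpha,\alpha')/2}\Psi(x)\Psi(y)$.

Let $S$ be irreducible, and let $a$ be maximal such that a word of $S$ begins with $j^a$. By [KL, I, Section 3.2], the corresponding restriction of $S$ is $L(j^a)\boxtimes S'$ with $S'$ irreducible, and $S$ is the head of $L(j^a)\circ S'$.

Suppose that $S$ has height at most $H$, and apply this step successively with $j=w_1,w_2,\dots$. Each period of $\mathbf w$ lowers the height, so we reach the trivial module. The successive values of $a$ form the *string* $p(S)\in\mathbb Z_{\ge0}^N$. It determines $S$, and
$$\Psi(S)=t^{p(S)}+\text{lexicographically smaller terms}.\tag{2.3}$$
In particular, irreducible characters stay linearly independent at $q=1$.

## 2.4. Theta functions

Put $k^+=k+l+1$ and $K=\{k\mid k^+\le N\}$. For $k\in K$, set
$$v_k=\epsilon_{k^+}-\epsilon_k,\qquad n_k(a)=a_k+a_{k^+}+\sum_{k<c<k^+}\mathtt c_{w_kw_c}a_c.$$
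Then
$$\langle v_k,a\rangle=-(\alpha_{w_k},\alpha_{w_k})\,n_k(a).\tag{2.4}$$

The functionals $-n_k$ ($k\in K$) and $a\mapsto a_k$ ($k\notin K$) form a basis of $X^*$, by triangularity. Let $A_k$ be the monomials whose exponents form the dual basis. We get a seed with cluster $(A_k)$, mutable indices $K$, invertible frozen variables, and $\hat y_k=t^{v_k}$. Its exchange matrix has full rank. By (2.4) it is skew-symmetrizable and compatible with $\langle\,,\rangle$. It is skew-symmetric when $\mathtt C$ is symmetric.

Put $X_+=\sum_k\mathbb Z_{\ge0}v_k$, and write $r\le s$ if $s-r\in X_+$. Note that $r<s$ implies $r>_{\rm lex}s$. Complete $\mathcal T$ by allowing series supported on finitely many translates of $X_+$. Let
$$C=\{\xi\in X_{\mathbb R}\mid\langle v_k,\xi\rangle>0\text{ for all }k\in K\}.$$

**Theorem 2.1** ([GHKK] for $q=1$, [DM] in the quantum case)**.** *For $r\in X$ and generic $\xi\in X_{\mathbb R}$ there are series $\vartheta_{r,\xi}\in t^r+\sum_{s>r}\Bbbk_+t^s$ with the following properties.*

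1. *For generic $\xi,\eta$, a continuous algebra automorphism $\Phi_{\xi,\eta}$ sends each $\vartheta_{r,\xi}$ to $\vartheta_{r,\eta}$. Every exponent of $\Phi_{\xi,\eta}(t^s)-t^s$ is $s$ plus a non-empty sum of elements $\gamma\in X_+$ with $\langle\gamma,\xi\rangle\langle\gamma,\eta\rangle<0$. At $q=1$, the automorphism preserves the bracket $\{t^a,t^b\}=\langle a,b\rangle t^{a+b}$.*
2. *For $k\in K$ and $\xi\in C$, there is an $\eta$ such that every $\Phi_{\eta,\xi}(t^s)$ is supported on $s+\mathbb Z_{\ge0}v_k$, and*
$$\Phi_{\eta,\xi}(t^s)=\sum_{a}\begin{bmatrix}n_k(s)\\a\end{bmatrix}_qt^{s+av_k}\qquad\text{if }n_k(s)\ge0.$$
3. *$[t^s]\vartheta_{r,\eta}=\delta_{r,s}$ for all generic $\eta$ close enough to $s$.*
4. *The theta functions $\vartheta_r:=\vartheta_{r,\xi}$, $\xi\in C$, include the cluster monomials. Quantum theta functions have bar-invariant coefficients and specialize to the classical ones.*

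Here $\Phi_{\xi,\eta}$ is the product of wall-crossings along a segment, and (2) describes the crossing of a facet of $C$. Part (3) expresses the fact that a broken line ending near its final exponent cannot bend.

Every series has a unique expansion $g=\sum_rb_r(g)\vartheta_r$. By (1) and (3),
$$b_s(g)=[t^s]\,\Phi_{\xi,\eta}(g)\qquad(\xi\in C,\ \eta\text{ close to }s).\tag{2.5}$$
In particular, a product of theta functions is a $\Bbbk_+$-combination of theta functions.

# 3. Polynomial theta functions

## 3.1. Reading off coefficients

**Lemma 3.1.** *If $\langle r,s\rangle\ge0$ for all exponents $s$ of $g$, then $b_r(g)=[t^r]g$.*

*Proof.* Apply (2.5) with $\eta\in r+C$. If $\gamma\in X_+$ and $\langle\gamma,\eta\rangle<0$, then $\langle r,\gamma\rangle>0$. By Theorem 2.1(1), $\langle r,\cdot\rangle$ is therefore positive on all exponents of $\Phi_{\xi,\eta}(g)-g$. But $\langle r,r\rangle=0$. ∎

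## 3.2. Theta functions and characters

Call $\vartheta_r$ *polynomial* if all its exponents lie in $\mathbb Z_{\ge0}^N$. It is then a finite sum, since the $v_k$ preserve the weight $\sum a_k\alpha_{w_k}$. Let $\Theta=\bigoplus\Theta_\alpha$ be the span of the polynomial theta functions.

By positivity, the exponents of a theta function occurring in $\vartheta_r\vartheta_s$ are exponents of that product. So $\Theta$ is a subalgebra. At $q=1$, formula (2.5) and positivity show that $b_u(\{\vartheta_r,\vartheta_s\})=0$ whenever $b_u(\vartheta_r\vartheta_s)=0$. So $\Theta$ is then also closed under the bracket.

**Lemma 3.2.** *For $j\in I$, the element $T_j=\sum_{w_k=j}t^{\epsilon_k}$ is a theta function.*

*Proof.* By Theorem 2.1(4) and positivity, we may take $q=1$. Let $k_1<\dots<k_H$ be the positions of $j$. The indices $k_1,\dots,k_{H-1}$ span an equioriented quiver of type A. Mutating at them in this order ends with a cluster variable $x$ whose $g$-vector on these indices is $(-1,0,\dots,0)$ and whose $F$-polynomial is
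$$1+\hat y_{k_1}+\hat y_{k_1}\hat y_{k_2}+\dots+\hat y_{k_1}\cdots\hat y_{k_{H-1}}=t^{-\epsilon_{k_1}}T_j.$$
Thus $T_j=t^ux$, where $t^u$ is a Laurent monomial in the unmutated variables.

Let $c\in K$ with $w_c\ne j$. Since $n_c(\epsilon_{k_a})\le0$ for all $a$, the element $T_j$ is polynomial in $A_c$. By the separation formula [FZ, Corollary 6.3], $x$ is polynomial in $A_c$ and not divisible by it. So $A_c$ has a non-negative exponent in $t^u$. Hence $T_j$ is a cluster monomial. ∎

**Proposition 3.3.** *If $\operatorname{ht}(\alpha)\le H$, then $\Theta_\alpha=\Psi(\mathcal A_\alpha)$.*

*Proof.* Let $\vartheta=\sum\theta_at^a$ be a polynomial theta function of weight $\alpha$. For each $k\in K$, it is the image of a series with coefficients in $\Bbbk_+$ under the map of Theorem 2.1(2). Note that $n_k$ is constant on each coset of $\mathbb Zv_k$.

First take a coset whose coordinates strictly between $k$ and $k^+$ vanish, and on which $d=a_k+a_{k^+}\ge0$. There $n_k=d$. A term $t^s$ of the series produces the exponents $s$ and $s+dv_k$ of $\vartheta$. Both are non-negative, so $(s_k,s_{k^+})=(d,0)$. Hence $[a]^!\theta_a$ is constant on the non-negative points of the coset.

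Given $a$, move the letters of $\mathbf w^a$ to the earliest available positions of $\mathbf w$, one letter at a time and starting with the first. Each step from $k^+$ to $k$ stays in a coset of the above kind. So $x_{\mathbf j}:=[a]^!\theta_a$ depends only on $\mathbf j=\mathbf w^a$, and $\vartheta=\Psi(x)$.

To check (2.1), place $\mathbf u\,j^aj'j^b\,\mathbf u'$ in $\mathbf w$ with $j^a$ at $k$, $j^b$ at $k^+$, $j'$ between them, $\mathbf u$ before $k$, and $\mathbf u'$ after $k^+$. As $a$ varies, these placements run over the non-negative points of a coset on which $n_k=1$. On this coset $t^s\mapsto t^s+t^{s+v_k}$, so the alternating sum of the coefficients of $\vartheta$ vanishes. This is (2.1). Thus $\Theta_\alpha\subseteq\Psi(\mathcal A_\alpha)$.

For generic $q$, the products of the $T_j$ span $\Psi(\mathcal A_\alpha)$, so Lemma 3.2 gives equality.

For $q=1$, we use induction on the height, and may assume $\operatorname{ht}(\alpha)\ge2$. Let $\mathsf e_j,\mathsf f_j,\mathsf h_j$ be the Chevalley generators. Suppose that $u=\sum u_{\mathbf j}\mathsf e_{\mathbf j}\in U(\mathfrak n)_\alpha$ is annihilated by $\Psi^{-1}(\Theta_\alpha)$. By induction it is annihilated by all products of two elements of positive height. So $u$ is primitive, that is, $u\in\mathfrak n$. Writing $\alpha_{>r}$ and $\alpha_{<r}$ for the weights of the parts of $\mathbf j$ after and before position $r$, we have
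$$[u,\mathsf f_j]=\sum_{\mathbf j}u_{\mathbf j}\sum_{r:\,j_r=j}\mathsf e_{\mathbf j\setminus r}\big(\mathsf h_j+\alpha_{>r}(\mathsf h_j)\big).$$
The coefficient of $\mathsf h_j$ vanishes, because $[u,\mathsf f_j]\in\mathfrak n$.

For $x\in\mathcal A_{\alpha-\alpha_j}$, write $\{T_j,\Psi(x)\}=\Psi(x')\in\Theta_\alpha$. Square-free monomials give
$$x'_{\mathbf j}=\sum_{r:\,j_r=j}(\alpha_j,\alpha_{>r}-\alpha_{<r})\,x_{\mathbf j\setminus r}.$$
Since $\alpha_{>r}+\alpha_{<r}=\alpha-\alpha_j$, we get $0=x'(u)=(\alpha_j,\alpha_j)\,x([u,\mathsf f_j])$. So $[u,\mathsf f_j]=0$ for all $j$, and $u=0$ by [Kac, Lemma 1.5]. ∎

# 4. Strings and induction products

All irreducible modules in this chapter have height at most $H$.

## 4.1. Strings of quotients

The first lemma parallels the fact that a highest weight in a tensor product is the highest weight of one factor plus a weight of the other.

**Lemma 4.1.** *Let $L$ be irreducible, let $V$ be finite dimensional, and let $S$ be an irreducible quotient of $L\circ V$. Then $p(S)-p(L)$ is an exponent of $\Psi(V)$.*

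*Proof.* We ignore gradings. Let $j=w_1$ and $a=p(L)_1$. Let $L'$ and $S'$ result from $L$ and $S$ by the first step of the string construction. Then $S$ is a quotient of $L(j^a)\circ L'\circ V$. By adjunction, $L'\circ V$ has a non-zero quotient $U$ such that $L(j^a)\boxtimes U$ embeds in a restriction of $S$. In particular, $p(S)_1=a+b$ with $b\ge0$. Also $S$ is a quotient of $L(j^a)\circ U$, so some word of $U$ begins with $j^b$.

Let $E$ be the exact functor which takes the word spaces beginning with $j^b$ and forgets those $b$ strands. No word of $L'$ begins with $j$, so the Mackey theorem gives $E(L'\circ V)\cong L'\circ EV$. The module $EU\ne0$ is a quotient of this, and it embeds in a direct sum of copies of $S'$. So $S'$ is a quotient of $L'\circ EV$.

Repeat the argument with $w_2,\dots,w_N$. At the end $L$ and $S$ have become trivial, and what remains of $V$ is non-zero. This remainder is the word space of $V$ for $\mathbf w^{p(S)-p(L)}$. ∎

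## 4.2. An inequality from the $R$-matrix

The next lemma is in the spirit of the comparison between $R$-matrix degrees and tropical pairings, cf. [Cao]. Here neither module need be real. Put $f=\Psi(L_\delta)$.

**Lemma 4.2.** *Let $L=L(\lambda)$, or let $L=L_{\delta,j}$ for any color $j$. Then $\langle p(L),s\rangle\ge0$ for every exponent $s$ of $f$.*

*Proof.* Every non-zero homogeneous map $L\circ L_\delta\to L_\delta\circ L$ has degree zero. For $L=L(\lambda)$ this follows from (I1). For $L=L_{\delta,j}$ it follows by adjunction, since $\operatorname{Res}_{\delta,\delta}(L_\delta\circ L)$ has only the unshifted composition factors $L_\delta\boxtimes L$ and $L\boxtimes L_\delta$.

The intertwiners of [KKK, Section 1.3] give homogeneous maps in both directions between $L\circ L_\delta^z$ and $L_\delta^z\circ L$. On each word space of $L\boxtimes L_\delta^z$, their composite is a product of factors $Q_{jj'}(y,y')$ with $j\ne j'$, where $y$ and $y'$ are dots on the two factors. At $z=1$, the operator $y$ is nilpotent and $y'$ is invertible, so both maps are isomorphisms.

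Divide the first map by the highest possible power of $z$. We obtain
$$\rho:L\circ L_\delta^z\to L_\delta^z\circ L.$$
It is non-zero at $z=0$, hence of degree zero, and it is invertible at $z=1$.

Put $p=p(L)$, and consider the $\mathbf w^{p+s}$-word spaces on both sides. As $\mathbb C[z]$-modules they split into summands indexed by shuffles. Record a shuffle by the set $J$ of positions coming from $L$, and let $a(J)_k$ count the elements of $J$ in the $k$th block. By (2.3), the $J$-summand vanishes unless $a(J)\le_{\rm lex}p$.

The dots act triangularly for the Bruhat order on shuffles. In $L\circ L_\delta^z$, going down in this order moves $J$ to the left, and so weakly increases $a(J)$ lexicographically. Hence the sum $P$ of the summands with $a(J)=p$ is stable under the dots. In $L_\delta^z\circ L$, going down moves $J$ to the right. There the sum of the summands with $a(J)\ne p$ is stable; let $P'$ be the quotient by it. We get a degree zero map $\bar\rho:P\to P'$.

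Put $z=1$. On the $J$th subquotient, $y_r$ is nilpotent for $r\in J$ and invertible for $r\notin J$. Decompose each word space according to which dots act nilpotently. Then $P$ is the sum of the components with $a(J)=p$, and the kernel of the projection to $P'$ is the sum of the other components. The isomorphism $\rho$ respects these decompositions. So $\bar\rho$ is invertible at $z=1$, and $\det\bar\rho$ is a non-zero homogeneous polynomial in $z$.

By (2.2) and $(\delta,\delta)=0$, the graded ranks of $P$ and $P'$ are $q^{\langle p,s\rangle/2}D(q)$ and $q^{-\langle p,s\rangle/2}D(q)$, for one Laurent polynomial $D$ with $D(1)>0$. Therefore
$$0\le\deg\det\bar\rho=D(1)\,\langle p,s\rangle.\qquad∎$$

# 5. Imaginary theta functions

## 5.1. The minuscule module and its powers

**Lemma 5.1.** *The element $f$ is a theta function.*

*Proof.* Suppose that $b_r(f)\ne0$. By Proposition 3.3 and (2.3), $r=p(S)$ for an irreducible $R_\delta$-module $S$. By unitriangularity, $r\ge s$ for some exponent $s$ of $f$. We have $s_1=\dots=s_l=0$ by (I3), and adding elements of $X_+$ cannot increase these coordinates. So $r_1=\dots=r_l=0$.

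This says that all words of $S$ begin with $0$, so $S=L_{\delta,j}$ for some $j$. Lemmas 4.2 and 3.1 give $b_r(f)=[t^r]f$. This is $1$ if $j=i$. It is $0$ if $j\ne i$, since $\mathbf w^r$ ends in $j$. ∎

**Lemma 5.2.** *If every word of $x\in\mathcal A_{n\delta}$ is a word of $M_n$, then $x$ is a $\mathbb K$-combination of the $\chi(s_\lambda)$, $\lambda\vdash n$.*

*Proof.* Expand $x$ in the characters of the $L(\pi)$. Suppose that some $\pi$ with $|\pi|\ne(n\delta)$ occurs, and choose $|\pi|$ maximal among these. By (I4), $\operatorname{Res}_{|\pi|}x$ is a non-trivial combination of distinct irreducible characters. This is impossible, since $\operatorname{Res}_{|\pi|}M_n=0$.

So only modules $L_1(\lambda^{(1)})\circ\dots\circ L_l(\lambda^{(l)})$ occur. Suppose that $\lambda^{(j)}\ne\emptyset$ in one of them, with $j\ne i$. That module has a word ending in $j$. Let $b>0$ be maximal such that some module occurring in $x$ has a word ending in $j^b$. Restriction to the words ending in $j^b$ sends the modules attaining this maximum to distinct irreducible modules, and kills the others. So $x$ has a word ending in $j$. But all words of $M_n$ end in $i$. ∎

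## 5.2. The identification

For $1\le k\le n$ and $\lambda\vdash n$, put
$$r^{(k)}=p(\Lambda_k)-p(\Lambda_{k-1}),\qquad p_\lambda=\sum_k\lambda_kr^{(k)}.$$

**Lemma 5.3.** *The vectors $r^{(k)}$ are exponents of $f$, and $r^{(1)}>_{\rm lex}\dots>_{\rm lex}r^{(n)}$. Both $\Psi\chi(s_\lambda)$ and $\Psi\chi(m_\lambda)$ have lexicographically leading term $t^{p_\lambda}$. The $p_\lambda$ are distinct.*

*Proof.* The module $\Lambda_k$ is a summand of $\Lambda_{k-1}\circ L_\delta$. So $r^{(k)}$ is an exponent of $f$, by Lemma 4.1.

Since $e_k^2-e_{k-1}e_{k+1}$ is a Schur function, its image under $\Psi\chi$ has non-negative coefficients. Comparing leading exponents gives $r^{(k)}\ge_{\rm lex}r^{(k+1)}$.

Suppose that equality holds. As $\Lambda_{k+1}$ is a summand of $\Lambda_{k-1}\circ\Lambda_2$, Lemma 4.1 shows that $2r^{(k)}$ is an exponent of $\Psi(\Lambda_2)$. So $\Lambda_2$ has a word ending in $ii$. By (I2), so does $L((2))$. However, by (I3) the restriction of $M_2=L((2))\oplus\Lambda_2$ to such words is, up to shift, the irreducible module $L_{\delta-\alpha_i}^{\circ2}\boxtimes L(i^2)$. This contradiction proves the strict inequalities.

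Summation by parts now gives $p_\mu<_{\rm lex}p_\lambda$ whenever $\mu<\lambda$ in the dominance order. The leading exponent of $\Psi\chi(e_{\lambda^{\rm tr}})$ is $p_\lambda$, and $s_\lambda-e_{\lambda^{\rm tr}}$ is a combination of the $e_{\mu^{\rm tr}}$ with $\mu<\lambda$. Hence $p(L(\lambda))=p_\lambda$. Strings determine irreducible modules, so the $p_\lambda$ are distinct. The assertions on leading terms follow from (2.3), since $m_\lambda-s_\lambda$ is a combination of the $s_\mu$ with $\mu<\lambda$. ∎

**Theorem 5.4.** *For every $\lambda\vdash n$, we have $\Psi\chi(m_\lambda)=\vartheta_{p_\lambda}$.*

*Proof.* By Lemma 5.1, $f^n=\Psi(M_n)$ is a $\Bbbk_+$-combination of theta functions. All exponents of a theta function occurring in it are exponents of $f^n$. By Proposition 3.3 and Lemma 5.2, such a theta function is a combination of the $\Psi\chi(m_\mu)$. Its leading exponent is therefore one of the $p_\lambda$. So
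$$f^n=\sum_{\lambda\vdash n}d_\lambda\vartheta_{p_\lambda},\qquad d_\lambda\in\Bbbk_+.$$

By Lemma 4.2, $\langle p_\lambda,\cdot\rangle$ is non-negative on the exponents of $f$, and hence on those of $f^n$. Lemma 3.1 gives $d_\lambda=[t^{p_\lambda}]f^n$. The $r^{(k)}$ are distinct exponents of $f$, so
$$d_\lambda(1)\ge\binom n\lambda:=\frac{n!}{\lambda_1!\lambda_2!\cdots}.\tag{5.1}$$

In particular, every $\vartheta_{p_\lambda}$ occurs, and we can write
$$\vartheta_{p_\lambda}=\sum_\mu a_{\lambda,\mu}\Psi\chi(m_\mu).$$
Leading terms show that $a_{\lambda,\lambda}=1$. Write $\mathbf g^\mu=\mathbf w^u$, with each constant run placed at a single position. By (I2),
$$a_{\lambda,\mu}=[t^u]\vartheta_{p_\lambda}\in\Bbbk_+.$$

Finally, $f^n=\Psi\chi(e_1^n)$ and $e_1^n=\sum_\mu\binom n\mu m_\mu$. Comparing coefficients gives
$$\binom n\mu=d_\mu+\sum_{\lambda\ne\mu}d_\lambda a_{\lambda,\mu}.$$
Put $q=1$ and use (5.1). We get $a_{\lambda,\mu}(1)=0$ for $\lambda\ne\mu$. An element of $\Bbbk_+$ which vanishes at $1$ is zero. ∎

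## 5.3. Proofs of the main results

*Proof of Theorem 1.* Write $\mathbf j=\mathbf w^a$. By Theorems 5.4 and 2.1,
$$c_{\mu,\mathbf j}=[a]^!\cdot[t^a]\vartheta_{p_\mu}\in\Bbbk_+,$$
where $q=1$ if $\mathtt C$ is not symmetric. ∎

Thus $c_{\mu,\mathbf j}/[a]^!$ is a weighted count of broken lines. From now on $F$ is arbitrary.

*Proof of Theorem 2.* By [KM, Theorem 4], the module $Z^\mu$ is projective and $\operatorname{Hom}(Z^\mu,\beta(W))\cong W_\mu$. By Theorem 1 we can form the projective module $\bigoplus_\mu(Z^\mu)^{\oplus c_{\mu,\mathbf j}}$. By (1.1), its space of homomorphisms to each $L(\lambda)$ has the same (graded) dimension as
$$L(\lambda)_{\mathbf j}=\operatorname{Hom}(\mathscr S_n1_{\mathbf j},L(\lambda)).$$
These dimensions determine a projective module. This gives the first isomorphism in (1), and applying $\operatorname{Hom}(-,\beta(W))$ gives the second.

For (2), take $W=(F^h)^{\otimes n}$. Its $\mu$-weight space is $\operatorname{Per}^\mu$ under place permutations. Moreover $\beta(W)=M_n$, and place permutations correspond to the action of [KM] twisted by the sign. So (2) follows from naturality in (1).

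Part (3) follows from (2) and the double centralizer property [KM, Theorem 3(iii)]. ∎

*Proof of the Corollary.* By Theorem 2(1), $\mathbf j$ is a word of $\beta(W)$ if and only if $W$ has a weight $\mu\vdash n$ with $c_{\mu,\mathbf j}(1)>0$. For $p$-restricted $\lambda$, the irreducible module and the Weyl module of highest weight $\lambda$ have the same weights [Su, Pr]. ∎

# References

[BR] A. Berenstein, D. Rupel, *Quantum cluster characters of Hall algebras*, Selecta Math. 21 (2015).

[Cao] P. Cao, *F-invariant in cluster algebras*, arXiv:2306.11438.

[DM] B. Davison, T. Mandel, *Strong positivity for quantum theta bases of quantum cluster algebras*, Invent. Math. 226 (2021).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras IV: coefficients*, Compos. Math. 143 (2007).

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

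[Ha] M. Haiman, *Hecke algebra characters and immanant conjectures*, J. Amer. Math. Soc. 6 (1993).

[Hi] T. Hikita, *A proof of the Stanley–Stembridge conjecture*, arXiv:2410.12758.

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge, 1990.

[KKK] S.-J. Kang, M. Kashiwara, M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018).

[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I, II*, Represent. Theory 13 (2009); Trans. Amer. Math. Soc. 363 (2011).

[K] A. Kleshchev, *Cuspidal systems for affine Khovanov–Lauda–Rouquier algebras*, Math. Z. 276 (2014).

[KM] A. Kleshchev, R. Muth, *Imaginary Schur–Weyl duality*, Mem. Amer. Math. Soc. 245 (2017). Theorem numbers refer to the introduction of the 2013 preprint.

[KR] A. Kleshchev, A. Ram, *Homogeneous representations of Khovanov–Lauda algebras*, J. Eur. Math. Soc. 12 (2010).

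[MQ] T. Mandel, F. Qin, *Bracelets bases are theta bases*, arXiv:2301.11101.

[OAI] OpenAI, *Elementary positivity of chromatic quasisymmetric functions*, preprint, 2026, github.com/openai/math.

[Pr] A. Premet, *Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic*, Math. USSR-Sb. 61 (1988).

[Py] P. Pylyavskyy, *Cylindrical dimers and monomial immanants*, arXiv:2611.29860.

[RS] N. Reading, S. Stella, *Theta functions in acyclic affine type*, arXiv:2603.23429.

[SW] J. Shareshian, M. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016).

[Su] I. Suprunenko, *Preservation of systems of weights of irreducible representations of an algebraic group and a Lie algebra of type $A_l$ with bounded higher weights in reduction modulo $p$*, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1983), no. 2.
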